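\documentclass[10pt, twoside, reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\G}{{\rm G}_2}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\For}{\mathcal{F}}
\newcommand{\Rel}{\mathcal{E}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\LA}{\langle}
\newcommand{\RA}{\rangle}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{A basis for the polynomial identities of the octonions}
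\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, over an infinite field of characteristic different from two and three, all polynomial identities of an octonion algebra follow from its multilinear identities of degree at most six. In characteristic zero this gives an explicit basis, formed by the alternative laws and three identities of Racine, Hentzel and Peresi, and confirms a conjecture of Bremner, Madariaga and Peresi. For the simple Malcev algebra of dimension seven we show that degree five suffices.
\end{abstract}

\maketitle

\section{Introduction}

Unless we say otherwise, the ground field $\FF$ is algebraically closed and its characteristic $p\geq0$ is different from two and three. The passage to an arbitrary infinite field is made in Remark~\ref{remark_fields}.

The invariants of the group $\G$ on several copies of the octonion algebra $\OO$ are generated by traces of products of generic octonions. This is due to Schwarz~\cite{Schwarz} over $\CC$ and to Zubkov and Shestakov~\cite{ZS} in odd characteristic. Lopatin and Zubkov~\cite{LZ} proved that traces and norms still separate closed orbits in characteristic two. Behind these results stands the algebra generated by the generic octonions. Its defining relations are the polynomial identities of $\OO$, and it is an old problem to find a basis for them.

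For $2\times2$ matrices the corresponding problem was solved by Razmyslov~\cite{Razmyslov} and Drensky~\cite{Drensky} in characteristic zero and by Koshlukov~\cite{Koshlukov} in odd characteristic. For the octonions a basis was known only over finite fields~\cite{Isaev}. In characteristic zero Iltyakov~\cite{Iltyakov} proved that a finite basis exists, without exhibiting one. The identities of small degree were determined in~\cite{Racine, HP}, and Bremner, Madariaga and Peresi~\cite{BMP} conjectured that they imply all the others. We prove this conjecture. Our theorem also holds for every $p\geq5$, where, as far as we know, even the existence of a finite basis was open.

The proof compares polynomials with invariants. We first show that all relations between multilinear $\G$-invariants come from a single relation in four arguments. Next we show that multiplication by a scalar product can be performed inside an algebra defined by identities of small degree; this idea goes back to Razmyslov~\cite{Razmyslov}. A new identity of degree $n$ then produces a homology class of a matching complex on at most $n$ points. The relevant homology groups vanish, apart from two small cases that we treat by hand.

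Section~\ref{section_O} fixes the notation and lists the known and the new results. Section~\ref{section_aux} contains facts on good filtrations and matching complexes. Relations between invariants are described in Section~\ref{section_forests}, and in Section~\ref{section_proper} we determine which invariants can be written without the trace. Multiplication by scalar products is constructed in Section~\ref{section_mu}. It is used in Section~\ref{section_induction} for the induction on the degree, from which the main theorem is deduced in Section~\ref{section_main}.

\section{Identities of octonions}\label{section_O}

\subsection{Octonions}

Let $\OO$ be the split octonion algebra over $\FF$ and let $\G=\Aut(\OO)$ (see Section~2 of~\cite{LZ}). We write $[a,b]=ab-ba$, $a\circ b=ab+ba$ and $(a,b,c)=(ab)c-a(bc)$. The algebra $\OO$ satisfies the {\it alternative laws} $(a,a,b)=(b,a,a)=0$. We have $\OO=\FF\oplus V$, where $V$ is the seven-dimensional space of traceless octonions. For $a,b,c\in V$ put
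$$a\times b=\tfrac12[a,b]\in V,\qquad \LA a,b\RA=-\tfrac12\, a\circ b\in\FF,\qquad \varphi(a,b,c)=\LA a\times b,c\RA.$$
Thus $ab=-\LA a,b\RA+a\times b$. The form $\LA\,,\RA$ is symmetric and non-degenerate, $\varphi$ is alternating, and $(V,\times)$ is the simple non-Lie Malcev algebra. The alternative laws give $a\times(a\times b)=\LA a,b\RA a-\LA a,a\RA b$, and linearization yields
\begin{equation}\label{eq_basic}
a\times(b\times c)+(a\times b)\times c=2\LA a,c\RA b-\LA a,b\RA c-\LA b,c\RA a.
\end{equation}

\subsection{Polynomial identities}

Let $\FF\{X\}$ be the free non-associative algebra on a countable set $X$ of variables. An element of $\FF\{X\}$ is an {\it identity} of an algebra if it vanishes under all substitutions from that algebra. The {\it consequences} of a set of polynomials are the elements of the smallest ideal that contains the set and is stable under all endomorphisms of $\FF\{X\}$. A set of identities is a {\it basis} if every identity is its consequence. Since $\FF$ is infinite, the multihomogeneous components of an identity are identities. For $p>0$ an identity need not follow from its complete linearization.

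By a {\it monomial} we mean a variable or a non-associative product of variables with respect to $\times$. The result of substituting $u$ for a variable $a$ in $f$ is denoted by $f|_{a\to u}$.

\subsection{Known results}\label{section_known}

By~\cite{Schwarz} for $p=0$ and~\cite{ZS} for odd $p$, the algebra $\FF[V^m]^{\G}$ is generated by traces of products of generic traceless octonions.

Hentzel and Peresi~\cite{HP}, extending the work of Racine~\cite{Racine}, classified the identities of small degree with the help of a computer (see also~\cite{BMP}). For $p=0$ they proved that every identity of $\OO$ of degree at most six is a consequence of the alternative laws and the identities
\begin{gather}
\big[\,[x,y]\circ[z,t],\,w\,\big]=0,\label{eq_HP1}\\
\Theta(t^2)-\Theta(t)\circ t=0,\quad\text{where}\quad \Theta(t)=\sum_{\si\in\Sym_3}\sgn(\si)\,x_{\si1}\circ(x_{\si2}\circ(x_{\si3}\circ t)),\label{eq_HP2}\\
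\Big[\,\sum_{\si\in\Sym_5}\sgn(\si)\,h(x_{\si1},\ldots,x_{\si5}),\;y\,\Big]=0,\label{eq_HP3}
\end{gather}
where
$$h=24\,x_1(x_2(x_3(x_4x_5)))+8\,x_1((x_2,x_3,x_4)x_5)-11\,(x_1,x_2,(x_3,x_4,x_5)).$$
Moreover, \eqref{eq_HP3} does not follow from identities of smaller degree. The skew-symmetric identities of all degrees were described by Shestakov and Zhukavets~\cite{SZ}.

\subsection{New results}

We prove the following statements:
\begin{enumerate}
\item[$\bullet$] the multilinear identities of degree $\leq6$ form a basis for the identities of $\OO$ (see Theorem~\ref{theo_main});

\item[$\bullet$] for $p=0$ the alternative laws and \eqref{eq_HP1}, \eqref{eq_HP2}, \eqref{eq_HP3} form a basis for the identities of $\OO$ (see Corollary~\ref{cor_basis});

\item[$\bullet$] anticommutativity and the multilinear identities of degree $\leq5$ form a basis for the identities of the Malcev algebra $(V,\times)$ (see Theorem~\ref{theo_Malcev}).
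\end{enumerate}
The codimensions of $\OO$ are computed along the way (see Corollary~\ref{cor_codim}). The classification from~\cite{HP} is needed only to make the basis explicit. The two theorems do not depend on any computer calculation.

\section{Auxiliaries}\label{section_aux}

\subsection{Multilinear invariants}\label{section_T}

For a finite set $I$ of variables, let $\Sym_I$ be its symmetric group and let $R(I)$ be the space of $\G$-invariant multilinear forms on $V^I$. Denote by $r_n$ the dimension of $R(I)$ for $\FF=\CC$ and $|I|=n$. The sequence $r_0,r_1,\ldots$ starts with $1,0,1,1,4,10,35,120$.

Most of our arguments deal with two cases at once.
\begin{enumerate}
\item[$\bullet$] In the {\it scalar case} we put $T(I)=R(I)$ and $I^+=I$.

\item[$\bullet$] In the {\it vector case} $T(I)$ is the space of $\G$-equivariant multilinear maps $V^I\to V$, and $I^+=I\sqcup\{\ast\}$. The new symbol $\ast$ is called the {\it root}.
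\end{enumerate}
In both cases we identify $T(I)$ with $R(I^+)$, using $\LA\,,\RA$ in the vector case.

Given a partition of $I$ into blocks of sizes $\al_1,\ldots,\al_m$, let $\Sym_\al\subset\Sym_I$ be the group that preserves every block. Identifying the variables in each block, we send $T(I)$ to the space of polynomial maps on $V^m$.

\begin{lemma}\label{lemma_good}
\begin{enumerate}
\item[(a)] $\dim R(I)=r_{|I|}$.

\item[(b)] The identification of variables induces an injective map on the space of coinvariants $H_0(\Sym_\al,T(I))$.

\item[(c)] $H_1(\Sym_I,T(I))=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Recall that the class of $\G$-modules with a good filtration is closed under tensor products and direct summands. Such a module has no higher cohomology, and the dimension of its invariants is determined by its character (see Chapter~II.4 of~\cite{Jantzen}). Since $p\neq2$, the module $V$ is a simple Weyl module, so it has a good filtration. This gives (a). For $i\leq3$ the module $\Lambda^iV\simeq\Lambda^{7-i}V$ is a direct summand of $V^{\otimes i}$. Hence all exterior powers of $V$ have good filtrations.

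Let $I=\{1,\ldots,n\}$ and let the blocks be intervals. Then $T(I)=(V^{\otimes n}\otimes U)^{\G}$, where $U=\FF$ or $U=V$. For a set $J$ of adjacent transpositions from $\Sym_\al$, let $a_J$ be the alternating sum of the elements of the group generated by $J$. The module $a_JV^{\otimes n}$ is a tensor product of exterior powers. Since symmetric algebras are Koszul (see Chapter~2 of~\cite{PP}), the spaces
\begin{equation}\label{eq_Koszul}
\bigoplus_{|J|=r}a_JV^{\otimes n},\qquad r\geq0,
\end{equation}
with signed inclusions as differentials form a finite resolution of $S^{\al_1}V\otimes\cdots\otimes S^{\al_m}V$. After tensoring with $U$ its terms have no higher cohomology, so it remains exact when we take $\G$-invariants. For $|J|\leq2$ the order of the group generated by $J$ is invertible in $\FF$. Thus the resulting complex has the terms $\bigoplus_{|J|=r}a_JT(I)$ for $r\leq2$. Exactness in degree zero is part (b).

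Now let $\Sym_\al=\Sym_I$. Replace $V$ in~\eqref{eq_Koszul} by a space of dimension $n$ and take the multilinear weight space. We obtain a resolution of the trivial module by the modules $\bigoplus_{|J|=r}a_J\FF\Sym_I$, which are projective for $r\leq2$. Hence the complex from the previous paragraph computes $H_1(\Sym_I,T(I))$, and (c) follows.
\end{proof}

\begin{remark}\label{remark_sign}
Let $y,a,b\in I$ be distinct. If an element $g$ of an $\FF\Sym_I$-module is fixed by the transposition $(y\,a)$ and is negated by $(a\,b)$, then $g=0$. Indeed, the product of these transpositions has order three and negates $g$.
\end{remark}

\subsection{Matching complexes}

The {\it matching complex} $\Delta_m$ is the simplicial complex whose vertices are the two-element subsets of a set with $m$ elements and whose faces are the families of pairwise disjoint subsets. It is non-empty for $m\geq2$ and connected for $m\geq5$. Bouc~\cite{Bouc} proved that $H_1(\Delta_7;\ZZ)\simeq\ZZ/3$ and that $\Delta_m$ is simply connected for $m\geq8$. Since $p\neq3$, the reduced homology with coefficients in $\FF$ satisfies
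\begin{equation}\label{eq_matching}
\widetilde H_{1-s}(\Delta_m)=0\quad\text{for } s\geq0 \text{ and } m\geq7-2s.
\end{equation}
Matching complexes appear below for the same reason as in the syzygies of the quadratic Veronese algebra (see Reiner and Roberts~\cite{RR}).

\section{Relations between multilinear invariants}\label{section_forests}

Over $\CC$ the relations between $\G$-invariants were found by Schwarz~\cite{Schwarz}. They also have a description by trivalent graphs, due to Kuperberg~\cite{Kuperberg}; for the graphical use of~\eqref{eq_basic} see Rost~\cite{Rost}. We need a version that holds in characteristic $p$ and involves no graphs with cycles.

A {\it graph on $I$} is a finite graph with vertices of valence one and three. The former, called {\it leaves}, are labelled bijectively by $I$, and the edges at each of the latter are cyclically ordered. A {\it forest} is a graph without cycles, and its components are {\it trees}. Placing $\varphi$ at the trivalent vertices and contracting along the edges, we obtain from every forest an element of $R(I)$. Accordingly, we write a tree as $\LA u,v\RA$ for monomials $u,v$, and a forest as the product of its trees. A tree with two leaves is a {\it chord}, and a tree with three leaves is a {\it tripod}.

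Let $\For(I)$ be the vector space spanned by the forests on $I$, where reversing the cyclic order at a vertex changes the sign. Put
\begin{align*}
\rho(a,b,c,d)={}&\LA a\times b,c\times d\RA+\LA b\times c,d\times a\RA\\
&-2\LA a,c\RA\LA b,d\RA+\LA a,b\RA\LA c,d\RA+\LA b,c\RA\LA d,a\RA.
\end{align*}
The equality $\rho=0$ is the scalar product of~\eqref{eq_basic} with $d$. The expression $\rho$ is invariant under the dihedral group of the square $abcd$, and
\begin{equation}\label{eq_three}
\rho(a,b,c,d)+\rho(a,b,d,c)+\rho(a,c,b,d)=0.
\end{equation}
Let $\Rel(I)\subset\For(I)$ be spanned by the elements $\rho(a,b,c,d)F$, where $F$ is a forest and $a,b,c,d$ are monomials, which we call the {\it branches}. Put $\tR(I)=\For(I)/\Rel(I)$. Products and substitutions of monomials for leaves are well defined on the spaces $\tR(I)$.

We place the leaves on the boundary of a disc in some fixed order. A graph is {\it planar} if it is drawn in this disc without crossings.

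\begin{lemma}\label{lemma_small}
\begin{enumerate}
\item[(a)] The space $\tR(I)$ is spanned by forests whose trees have at most four leaves.

\item[(b)] For $|I|\leq5$ it is spanned by planar forests.

\item[(c)] The map $\tR(I)\to R(I)$ is surjective. It is bijective for $|I|\leq4$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf (a)} We omit the sign $\times$. Modulo forests with more components we have $(ab)c\equiv-a(bc)$. Hence
$$a(b(cd))\equiv-(ab)(cd)\equiv((ab)c)d\equiv-(a(bc))d\equiv a((bc)d)\equiv-a(b(cd)).$$
A tree with at least five leaves has the form $\pm\LA a(b(cd)),e\RA$ for some monomials. Thus it is a linear combination of forests with more components.

\medskip
\noindent{\bf (b)} For $|I|\leq3$ there is nothing to prove. Let the leaves be $a,b,c,d$ in this order. Then $\rho(a,b,c,d)$ expresses the {\it crossing} $\LA a,c\RA\LA b,d\RA$ through the four planar forests, and $\rho(a,b,d,c)$ eliminates the non-planar tree. For $|I|=5$, by (a) it is enough to consider the product of a chord and a tripod. It can be drawn with at most one crossing, which we remove as before.

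\medskip
\noindent{\bf (c)} The trace of a product of traceless octonions is a linear combination of forests, since $ab=-\LA a,b\RA+a\times b$. So surjectivity follows from Section~\ref{section_known}. For $|I|\leq4$ the number of planar forests is $r_{|I|}$, and we apply part (a) of Lemma~\ref{lemma_good}.
\end{proof}

For $i\neq j$ in $I$, the {\it contraction} $R(I)\to R(I\setminus\{i,j\})$ substitutes a pair of dual bases of $V$ for $i,j$ and takes the sum.

\begin{lemma}\label{lemma_contraction}
The contractions lift to linear maps $c_{ij}=c_{ji}:\tR(I)\to\tR(I\setminus\{i,j\})$ with the following properties:
\begin{enumerate}
\item[(a)] $c_{ij}$ does not change the trees that contain neither $i$ nor $j$;

\item[(b)] if $i,j$ lie in different trees, then $c_{ij}$ joins these trees at $i$ and $j$;

\item[(c)] $c_{ij}c_{kl}=c_{kl}c_{ij}$ for distinct $i,j,k,l$.
\end{enumerate}
\end{lemma}
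\begin{proof}
Write $\ell_a(b)=a\times b$. We begin by constructing elements $\tau_r\in\tR(\{a_1,\ldots,a_r\})$ that lift the trace of the operator $\ell_{a_1}\cdots\ell_{a_r}$ on $V$. Let $\tau_0=7$ and $\tau_1=0$. For $r\geq2$ and $1\leq s<r$ put
\begin{align*}
\tau_r^{(s)}={}&-\tau_{r-1}(a_1,\ldots,a_s\times a_{s+1},\ldots,a_r)
-\LA a_s,a_{s+1}\RA\,\tau_{r-2}(a_1,\ldots,a_{s-1},a_{s+2},\ldots,a_r)\\
&+2\LA a_s,Wa_{s+1}\RA-\LA a_{s+1},Wa_s\RA,
\end{align*}
where $W=\ell_{a_{s+2}}\cdots\ell_{a_r}\ell_{a_1}\cdots\ell_{a_{s-1}}$, and define $\tau_r=\tau_r^{(1)}$. The formula for $\tau_r^{(s)}$ is obtained by rewriting the factor $\ell_{a_s}\ell_{a_{s+1}}$ by means of~\eqref{eq_basic}. Therefore every $\tau_r^{(s)}$ lifts the required trace.

\medskip
\noindent{\it Claim 1.} We have $\tau_r^{(s)}=\tau_r$ for all $s$.
\smallskip

For $r\leq4$ this follows from part (c) of Lemma~\ref{lemma_small}. Let $r\geq5$ and $|s-s'|\geq2$. In each of the four terms of $\tau_r^{(s)}$ we rewrite the factor $\ell_{a_{s'}}\ell_{a_{s'+1}}$. In the first two terms this is allowed by induction on $r$, and in the last two terms it is a relation from $\Rel$. The result is the formal trace of the product in which both factors have been rewritten. It is symmetric in $s$ and $s'$, so $\tau_r^{(s)}=\tau_r^{(s')}$. For $r\geq5$ any two of the numbers $1,\ldots,r-1$ are connected by steps of length at least two, and the claim follows.

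\medskip
Define $c_{ij}:\For(I)\to\tR(I\setminus\{i,j\})$ by (a), (b) and the following rule. A tree containing both $i$ and $j$ can be written as $\pm\LA j,\ell_{a_1}\cdots\ell_{a_r}i\RA$, where the monomials $a_1,\ldots,a_r$ are unique up to sign. We replace it by $\pm\tau_r(a_1,\ldots,a_r)$.

\medskip
\noindent{\it Claim 2.} The map $c_{ij}$ vanishes on $\Rel(I)$.
\smallskip

Consider $\rho(a,b,c,d)F$. If at least one of $i,j$ lies in $F$, or if both lie in the same branch, then $c_{ij}$ acts in the same way on the five terms, away from the place where they differ. The result is a linear combination of relations of the same type. Let $i,j$ lie in different branches. By the symmetry of $\rho$ and by~\eqref{eq_three} we can assume that $i$ lies in $c$ and $j$ lies in $d$. Up to sign, $c=\ell_{a_{s+2}}\cdots\ell_{a_r}i$ and $\LA d,\,\cdot\,\RA=\LA j,\ell_{a_1}\cdots\ell_{a_{s-1}}\,\cdot\,\RA$ for suitable monomials. With $a_s=a$ and $a_{s+1}=b$ the image of our element is $\pm(\tau_r-\tau_r^{(s)})F=0$. The claim is proved.

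\medskip
It remains to check (c) and the equality $c_{ij}=c_{ji}$. By part (a) of Lemma~\ref{lemma_small}, we may do this on a forest whose trees have at most four leaves. Join $i$ to $j$ and $k$ to $l$. If the two new edges lie in different components of the resulting graph, then (c) follows from (a). If they lie in one component and this component is a tree, then (c) follows from (b). Otherwise this component is made of at most two of the original trees, so it has at most four leaves. The two orders of contraction give the same invariant, and part (c) of Lemma~\ref{lemma_small} applies. The same argument shows that $c_{ij}=c_{ji}$.
\end{proof}

\begin{prop}\label{prop_forests}
The map $\For(I)/\Rel(I)\to R(I)$ is an isomorphism for every $I$.
\end{prop}
\begin{proof}
We assign a value in $\tR(I)$ to every graph on $I$, where closed edges without vertices are also allowed. To do this, cut some edges so as to get a forest and apply the corresponding maps $c_{ij}$. Any two ways of cutting have a common refinement, so by Lemma~\ref{lemma_contraction} the value is well defined. The value of a forest is the forest itself. Since the maps $c_{ij}$ commute, any subgraph may be replaced by its value.

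Draw a forest in the disc and remove its crossings by means of $\rho$. We see that $\tR(I)$ is spanned by values of planar graphs. A component without leaves can be replaced by a scalar, so assume that there are no such components. Consider a face that does not meet the boundary of the disc and has $r\leq5$ sides. If some edge has this face on both of its sides, then this edge cuts off a subgraph with one leaf, and the value is zero. Otherwise the face is bounded by a simple cycle with $r$ vertices. By part (b) of Lemma~\ref{lemma_small}, this cycle can be replaced by a linear combination of planar forests with $r$ leaves, which have fewer trivalent vertices.

Hence $\tR(I)$ is spanned by the values of planar graphs that have no components without leaves and no internal faces with less than six sides. By a theorem of Kuperberg~\cite{Kuperberg} (see also~\cite{Westbury}), the number of these graphs is $r_{|I|}$. The proposition now follows from part (a) of Lemma~\ref{lemma_good} and part (c) of Lemma~\ref{lemma_small}.
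\end{proof}

\section{Invariants that can be written without the trace}\label{section_proper}

In the vector case let $P(I)$ be the span of the multilinear monomials on $I$ of degree at least two in the free anticommutative algebra. In the scalar case let $P(I)$ be spanned by formal symbols $\LA u,v\RA$, symmetric and bilinear in $u$ and $v$. Here $u,v$ are monomials of degree at least two of the free anticommutative algebra, which together contain every variable from $I$ exactly once. Evaluation on $V$ gives a map $P(I)\to T(I)$. Denote its image by $B(I)$ and its kernel by $K(I)$, and put $Q(I)=T(I)/B(I)$. For $f\in P(I)$ we call its image in $B(I)$ the {\it value} of $f$.

Let $\ep$ be equal to one on forests without trivalent vertices and to zero on all other forests. It vanishes on $\Rel(I^+)$, so by Proposition~\ref{prop_forests} it defines an $\Sym_I$-invariant linear function $\ep:T(I)\to\FF$. This function is non-zero if and only if $|I^+|$ is even.

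Let $s(a,b,c)$ be the left-hand side of~\eqref{eq_basic} and put
$$\{x,y,a\}=\tfrac13\big(s(x,a,y)-s(x,y,a)\big).$$
By~\eqref{eq_basic}, the value of this polynomial is $\LA x,y\RA a-\LA x,a\RA y$. Polynomials of this kind, as well as the polynomial $\pi$ from Section~\ref{section_induction}, were used in the theory of Malcev algebras by Filippov~\cite{Filippov}.

\begin{lemma}\label{lemma_B}
We have $B(I)=\ker\ep$, with one exception: in the scalar case with $|I|=3$ we have $B(I)=0$ and $T(I)=\FF\varphi$.
\end{lemma}
\begin{proof}
The inclusion $B(I)\subset\ker\ep$ is clear, and so is the scalar case with $|I|\leq3$. Consider the values
\begin{align*}
\{x,y,a\}\times b&=\LA x,y\RA\,a\times b-\LA x,a\RA\,y\times b,\\
\{a\times b,c,t\}&=\varphi(a,b,c)\,t-\varphi(a,b,t)\,c,\\
\LA\{x,y,a\},b\times c\RA&=\LA x,y\RA\varphi(a,b,c)-\LA x,a\RA\varphi(y,b,c).
\end{align*}
Applying Remark~\ref{remark_sign} in $Q$, we obtain that
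\begin{equation}\label{eq_inB}
\LA x,y\RA\,a\times b,\qquad \varphi(a,b,c)\,t,\qquad \LA x,y\RA\varphi(a,b,c)
\end{equation}
belong to the corresponding spaces $B$. These spaces are stable under substitutions of monomials for variables. By the first of the three inclusions, they are also stable under multiplication by trees.

Let $F$ be a forest on $I^+$ with a trivalent vertex. In the vector case either the tree containing the root has such a vertex, and then it is a monomial of degree at least two, or $F$ has a factor $\varphi(a,b,c)t$ for some monomials $a,b,c$ and a variable $t$. In the scalar case with $|I|\geq4$ either some tree has an edge joining two trivalent vertices, or $F$ contains a tripod and another tree. In all these cases $F\in B(I)$.

It remains to consider the difference of two products of chords. Any two such products are connected by a sequence of transpositions of variables. In the vector case we can use only transpositions that move the variable joined to the root. Each step adds a multiple of $\{x,y,a\}$ in the vector case and a multiple of $\LA\{x,y,a\},b\RA$ in the scalar case. The latter is a linear combination of trees with four leaves. Hence the difference lies in $B(I)$.
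\end{proof}

\begin{cor}\label{cor_homology}
\begin{enumerate}
\item[(a)] The identification of variables is injective on $H_0(\Sym_\al,B(I))$.

\item[(b)] $H_0(\Sym_I,K(I))=0$.
\end{enumerate}
\end{cor}
\begin{proof}
The groups $H_1(\Sym_\al,\ZZ)$ and $H_2(\Sym_\al,\ZZ)$ are finite $2$-groups. By Lemma~\ref{lemma_B} the module $Q(I)$ is trivial or zero, unless $|I|=3$, when $\FF\Sym_\al$ is semisimple. Thus $H_1(\Sym_\al,Q(I))=H_2(\Sym_\al,Q(I))=0$. Now (a) follows from part (b) of Lemma~\ref{lemma_good}, and part (c) of that lemma gives $H_1(\Sym_I,B(I))=0$. Consequently $H_0(\Sym_I,K(I))$ embeds into $H_0(\Sym_I,P(I))$. The latter space is zero, because every generator of $P(I)$ contains a product of two variables and is therefore negated by a transposition.
\end{proof}

\section{Multiplication by scalar products}\label{section_mu}

We now introduce the algebras defined by identities of small degree.
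\begin{enumerate}
\item[$\bullet$] Let $L$ be the free anticommutative algebra on $X$, taken modulo the consequences of the multilinear identities of $(V,\times)$ of degree $\leq5$.

\item[$\bullet$] Let $A$ be the algebra $\FF\{X\}$, taken modulo the consequences of the multilinear identities of $\OO$ of degree $\leq6$, with a unit adjoined. For $u,v\in A$ we write $u\times v=\frac12[u,v]$ and $\LA u,v\RA=-\frac12\,u\circ v$.
\end{enumerate}
Let $N(I)$ be the image of $P(I)$ in $L$ in the vector case, and the image of $P(I)$ in $A$ in the scalar case. We have surjections
$$P(I)\to N(I)\to B(I).$$
In an element of $P(I)$ every variable occurs inside a commutator. Hence, if such an element vanishes on $V$, then it vanishes on $\OO$. It follows that $(A,\times)$ satisfies the defining identities of $L$, and that
\begin{equation}\label{eq_base}
N(I)\to B(I)\ \text{ is bijective for }\ |I^+|\leq6.
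\end{equation}

By~\eqref{eq_inB} there is a multilinear anticommutative polynomial $D(x,y;a,b)$ with the value $\LA x,y\RA\,a\times b$. Let $x,y\notin J$ and let $f$ be a monomial or a symbol from $P(J)$. Choose one of the products $u\times v$ that occur in $f$ and replace it by $D(x,y;u,v)$. Denote the resulting element of $N(J\cup\{x,y\})$ by $\mu_{xy}f$.

\begin{lemma}\label{lemma_mu1}
The element $\mu_{xy}f$ does not depend on the chosen product, and $\mu_{xy}=\mu_{yx}$ is a linear map $P(J)\to N(J\cup\{x,y\})$ that multiplies values by $\LA x,y\RA$. It commutes with substitutions of monomials for the variables from $J$ and, in the vector case, with multiplication by a new variable. For every $a\in J$ we have
\begin{equation}\label{eq_rule}
f|_{a\to\{x,y,a\}}=\mu_{xy}f-\mu_{xa}\big(f|_{a\to y}\big).
\end{equation}
\end{lemma}
\begin{proof}
By~\eqref{eq_base}, the polynomial $D$ is symmetric in $x,y$ and skew-symmetric in $a,b$ in both algebras, and
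$$D(x,y;a\times b,c)=D(x,y;a,b)\times c.$$
In $A$ we also have the identity $\LA D(x,y;a,b),c\times d\RA=\LA a\times b,D(x,y;c,d)\RA$ of degree six. These identities allow us to move $D$ from any product in $f$ to any other. This proves all the statements except~\eqref{eq_rule}. For~\eqref{eq_rule} we choose the product of which $a$ is a factor and apply the identity
$$\{x,y,a\}\times b=D(x,y;a,b)-D(x,a;y,b)$$
of degree four.
\end{proof}

It is not evident that $\mu_{xy}$ respects the relations of $N(J)$, since there is no polynomial in $x,y,t$ with the value $\LA x,y\RA t$. This is the point of the next lemma.

\begin{lemma}\label{lemma_mu2}
Assume that $N(J)\to B(J)$ is bijective whenever $|J|\leq m$. Then
\begin{enumerate}
\item[(a)] for $|J|\leq m$ the map $\mu_{xy}$ factors through $N(J)$;

\item[(b)] for $|J|\leq m-2$ we have $\mu_{xy}\mu_{zw}=\mu_{zw}\mu_{xy}$ on $N(J)$.
\end{enumerate}
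\end{lemma}
\begin{proof}
{\bf (a)} The kernel of $P(J)\to N(J)$ is $K(J)$. For $f\in K(J)$ the left-hand side of~\eqref{eq_rule} is zero. Hence $\mu_{xy}f$ is fixed by all transpositions $(y\,a)$ with $a\in J$, and therefore by $\Sym_J$. The map $\mu_{xy}$ commutes with $\Sym_J$, so its restriction to $K(J)$ factors through $H_0(\Sym_J,K(J))$. This space is zero by part (b) of Corollary~\ref{cor_homology}.

\medskip
\noindent{\bf (b)} Let $f$ be a monomial or a symbol, and let $a\times b$ be a product of two variables that occurs in $f$. The element $g=\mu_{xy}\mu_{zw}f-\mu_{zw}\mu_{xy}f$ is negated by $(a\,b)$. By~\eqref{eq_rule} and Lemma~\ref{lemma_mu1},
$$g-(y\,a)g=(\mu_{zw}f)|_{a\to\{x,y,a\}}-\mu_{zw}\big(f|_{a\to\{x,y,a\}}\big)=0.$$
By Remark~\ref{remark_sign} we get $g=0$.
\end{proof}

\section{Induction on the degree}\label{section_induction}

\subsection{The complex of moves}

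Fix an ordered set $I$ of variables. A {\it move} $e$ is a two-element subset of $I^+$ together with one of the types listed below. It determines a set of variables $I_e$ and a linear map $e_*:T(I_e)\to T(I)$.
\begin{enumerate}
\item[$\bullet$] A {\it chord} $\{x,y\}\subset I$. Here $I_e=I\setminus\{x,y\}$ and $e_*$ is the multiplication by $\LA x,y\RA$.

\item[$\bullet$] A {\it fork} $\{x,y\}\subset I$, where $x<y$. Here $I_e$ is obtained by replacing $x,y$ with a new variable $t$, and $e_*f=f|_{t\to x\times y}$.

\item[$\bullet$] In the vector case, a {\it fork} $\{x,\ast\}$. Here $I_e=I\setminus\{x\}$ and $e_*f=x\times f$.
\end{enumerate}
The maps $e_*$ are also defined for $B$ and $Q$, and for the spaces $\For(I^+)$ and $\Rel(I^+)$. Moves with disjoint underlying subsets commute. For a set $S$ of pairwise disjoint moves, let $I_S$ be the set of variables obtained by making all the corresponding changes in $I$. If $Y$ is one of $\For,\Rel,T,B,Q$, we put
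$$C_r(Y)=\bigoplus_{|S|=r}Y(I_S),\qquad r\geq0,$$
where $Y(I_S)$ stands for $Y(I_S^+)$ when $Y$ is $\For$ or $\Rel$. We order the moves and define the differential $\partial$ on the summand $Y(I_S)$ as the alternating sum of the maps $e_*$, $e\in S$. The homology of this complex is denoted by $H_r(Y)$. We have two short exact sequences of complexes
\begin{gather*}
0\to C(\Rel)\to C(\For)\to C(T)\to0,\\
0\to C(B)\to C(T)\to C(Q)\to0,
\end{gather*}
the first of which comes from Proposition~\ref{prop_forests}.

\begin{lemma}\label{lemma_H1}
If $|I^+|\geq7$, then $H_1(T)=0$.
\end{lemma}
\begin{proof}
It is enough to show that $H_1(\For)=0$ and $H_0(\Rel)=0$.

We say that a chord {\it occurs} in a forest if it is one of its trees, and that a fork {\it occurs} if its two leaves are adjacent to the same vertex. Every tree with at least three leaves contains a fork. The complex $C(\For)$ is a direct sum of subcomplexes, one for each forest $F$ on $I^+$. This subcomplex is the augmented chain complex, shifted by one, of the simplicial complex formed by the sets of pairwise disjoint moves occurring in $F$. Two different moves occurring in $F$ are disjoint, unless they are forks of the same tripod. In the latter case the remaining trees have at least four leaves, so they contain a move disjoint from both. Hence the simplicial complex is connected and $H_1(\For)=0$.

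Now consider a generator $\rho(a,b,c,d)F$ of $\Rel(I^+)$. If some branch has at least two leaves, then it contains a fork. Otherwise $F$ has at least three leaves, so it contains a fork or a chord that avoids the root. In both cases the generator lies in the image of some $e_*$. Hence $H_0(\Rel)=0$.
\end{proof}

\begin{lemma}\label{lemma_H2}
If $|I^+|\geq8$, then $H_2(Q)=0$. If $|I^+|=7$, then $H_2(Q)$ is spanned by the classes of the following elements of $C_2(T)$, where $x,y,z,w,a,b,c$ run over distinct variables from $I$.
\begin{enumerate}
\item[(a)] In the scalar case: $\varphi(a,b,c)$, placed in the summand of the chords $\{x,y\}$ and $\{z,w\}$.

\item[(b)] In the vector case: the difference of $\LA z,w\RA t$, placed in the summand of the fork $\{a,b\}$ and the chord $\{x,y\}$, and $\LA y,w\RA t$, placed in the summand of the same fork and the chord $\{x,z\}$. Here $t$ is the new variable of the fork, and the fork is put before the chord in both summands.
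\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q^0(J)=\ep(T(J))$. By Lemma~\ref{lemma_B} there is an exact sequence
$$0\to Q^1\to Q\to Q^0\to0,$$
compatible with the moves, where $Q^1(J)=\FF\varphi$ in the scalar case with $|J|=3$, and $Q^1(J)=0$ otherwise. A chord decreases the number of variables by two, and a fork decreases it by one. Hence $C_2(Q^1)=0$, except in the scalar case with $|I|=7$, where $C_2(Q^1)$ is spanned by the elements from (a).

On $Q^0$ the chords act as the identity and the forks act as zero. Therefore
$$H_2(Q^0)=\bigoplus_S\widetilde H_{1-|S|}(\Delta_{m(S)}).$$
Here $S$ runs over the sets of pairwise disjoint forks such that $|I^+|-|S|$ is even, and $m(S)\geq|I|-2|S|$ is the number of variables that are not involved in $S$. For $|I|\geq7$ all summands vanish by~\eqref{eq_matching}.

There remains the vector case with $|I|=6$. By parity only the sets with $|S|=1$ contribute. A fork $\{x,\ast\}$ gives $\widetilde H_0(\Delta_5)=0$. A fork $\{a,b\}$ gives $\widetilde H_0(\Delta_4)$, which is spanned by the differences of two intersecting chords. These are the classes from (b).
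\end{proof}

\subsection{The multilinear statement}

\begin{prop}\label{prop_key}
In both cases the map $N(I)\to B(I)$ is bijective for every $I$.
\end{prop}
\begin{proof}
We use induction on $|I|$. By~\eqref{eq_base} we can assume that $|I^+|\geq7$. By the induction hypothesis we identify $N(J)$ with $B(J)$ for $|J|<|I|$. Define
$$\partial_N:C_1(B)\to N(I)$$
by letting forks act by substitution or by multiplication, and letting a chord $\{x,y\}$ act by $\mu_{xy}$. This is possible by part (a) of Lemma~\ref{lemma_mu2}. The composition of $\partial_N$ with $N(I)\to B(I)$ is $\partial$. By Lemma~\ref{lemma_mu1} and part (b) of Lemma~\ref{lemma_mu2}, disjoint moves commute on $N$, so $\partial_N$ vanishes on $\partial C_2(B)$.

The map $\partial_N$ is surjective. Indeed, every generator of $P(I)$ is or contains a monomial of degree at least three. It is therefore obtained from a generator of smaller degree by substituting a product of two variables for a variable.

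It follows that the kernel of $N(I)\to B(I)$ is the image of $H_1(B)$ under $\partial_N$. By Lemma~\ref{lemma_H1}, the connecting map $H_2(Q)\to H_1(B)$ is surjective. By Lemma~\ref{lemma_H2} the proof is finished if $|I^+|\geq8$. For $|I^+|=7$ we have to show that $\partial_N(\partial q)=0$ for the elements $q\in C_2(T)$ listed in that lemma.

\medskip
\noindent{\bf 1.} {\it The scalar case with $|I|=7$.} Let $\la(x,y;a,b,c)$ be the element of $N$ of degree five with the value $\LA x,y\RA\varphi(a,b,c)$. Up to sign, $\partial_N(\partial q)$ is equal to
$$g=\mu_{xy}\la(z,w;a,b,c)-\mu_{zw}\la(x,y;a,b,c).$$
This element is negated by $(a\,b)$. Put $u=\{x,y,a\}$. Comparing values in degree five, we get
$$\la(x,y;a,b,c)-\la(x,a;y,b,c)=\LA u,b\times c\RA.$$
Together with~\eqref{eq_rule} this gives
$$g-(y\,a)g=\la(z,w;u,b,c)-\mu_{zw}\LA u,b\times c\RA.$$
If $u$ is replaced by a product of two variables, then the right-hand side has degree six and value zero, so it vanishes by~\eqref{eq_base}. Our element $u$ is a linear combination of products of two monomials. Hence $g=(y\,a)g$, and $g=0$ by Remark~\ref{remark_sign}.

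\medskip
\noindent{\bf 2.} {\it The vector case with $|I|=6$.} The element
$$g=\mu_{zw}\{x,y,t\}+\mu_{xt}\{w,z,y\}-\mu_{yw}\{x,z,t\}$$
of degree five has the value $\big(\LA x,y\RA\LA z,w\RA-\LA x,z\RA\LA y,w\RA\big)t$. Put $u=a\times b$. The equality $\partial_N(\partial q)=0$ means that
\begin{equation}\label{eq_six}
g|_{t\to u}=\mu_{xy}\mu_{zw}u-\mu_{xz}\mu_{yw}u.
\end{equation}
By~\eqref{eq_inB} there is a polynomial $\pi(t)$ in $x,a,b,t$ with the value $\varphi(x,a,b)\,t$. Comparing values in degrees four and five, we get
$$\{x,y,u\}=\mu_{xy}u-\pi(y),\qquad D(x,u;v_1,v_2)=\pi(v_1\times v_2).$$
By the second identity and~\eqref{eq_rule}, the substitution $t\to u$ turns the middle term of $g$ into
$$\pi(\{w,z,y\})=\mu_{zw}\pi(y)-\mu_{yw}\pi(z).$$
By the first identity, it turns the other two terms into
$$\mu_{zw}\mu_{xy}u-\mu_{zw}\pi(y)\qquad\text{and}\qquad-\mu_{yw}\mu_{xz}u+\mu_{yw}\pi(z).$$
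All terms with $\pi$ cancel, and part (b) of Lemma~\ref{lemma_mu2} gives~\eqref{eq_six}.
\end{proof}

\begin{cor}\label{cor_nonlinear}
Let $f$ be a linear combination of monomials of degree at least two in $L$, or a linear combination of elements $\LA u,v\RA$ of $A$, where $u,v$ are monomials of degree at least two. The monomials need not be multilinear. If $f$ vanishes on $V$, then $f=0$.
\end{cor}
\begin{proof}
The algebras $L$ and $A$ are multigraded and $\FF$ is infinite, so we can assume that $f$ is homogeneous of some multidegree $\al$. Then $f$ is obtained from an element $f'\in N(I)$ by identification of variables, and it depends only on the class of $f'$ in $H_0(\Sym_\al,N(I))$. This class is zero by Proposition~\ref{prop_key} and part (a) of Corollary~\ref{cor_homology}.
\end{proof}

\section{Bases of identities}\label{section_main}

The vector case of Corollary~\ref{cor_nonlinear} is the following statement.

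\begin{theo}\label{theo_Malcev}
Assume $p\neq2,3$. Every identity of the simple Malcev algebra $(V,\times)$ is a consequence of anticommutativity and its multilinear identities of degree at most five.
\end{theo}

We now return to $\OO$. Let $M$ be the subalgebra of $(A,\times)$ generated by $X=\{x_1,x_2,\ldots\}$, and let $M'$ be the span of its monomials of degree at least two. Denote by $Z$ the span of all $u\circ v$ with $u,v\in M'$. For a multi-index $\be$ and $b\in A$ we write
$$x^\be b=x_{i_1}(x_{i_2}(\cdots(x_{i_k}b)\cdots)),$$
where $i_1\leq\cdots\leq i_k$ and every $i$ occurs $\be_i$ times.

\begin{lemma}\label{lemma_PBW}
The algebra $A$ is spanned by the elements $x^\be b$ with $b\in\FF+M'+Z$.
\end{lemma}
\begin{proof}
The algebra $A$ is alternative and is generated by the Malcev algebra $M$. We use the Poincar\'e--Birkhoff--Witt theorem of P\'erez-Izquierdo and Shestakov~\cite{PS}, which holds for $p\neq2,3$. It implies that a unital alternative algebra generated by a Malcev subalgebra $M$ of its commutator algebra is spanned by the products $m_1(m_2(\cdots m_k)\cdots)$, where $k\geq0$ and $m_1\leq\cdots\leq m_k$ belong to a given ordered basis of $M$. We take the basis that consists of $x_1,x_2,\ldots$ followed by a basis of $M'$.

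It remains to show that $\FF+M'+Z$ is stable under left multiplication by $M'$. For $u,v\in M'$ we have $uv=u\times v+\frac12u\circ v\in M'+Z$. Further, the equality
$$(a\times b)\,\LA c\times d,e\times f\RA=D(c\times d,e\times f;a,b)$$
is a multilinear identity of $\OO$ of degree six, so it holds in $A$. Hence $M'Z\subset M'$.
\end{proof}

\begin{theo}\label{theo_main}
Assume $p\neq2,3$. Every identity of the octonion algebra $\OO$ is a consequence of its multilinear identities of degree at most six.
\end{theo}
\begin{proof}
We have to show that an element $f\in A$ that vanishes on $\OO$ is zero. By Lemma~\ref{lemma_PBW} we can write $f=\sum_\be x^\be b_\be$ with $b_\be\in\FF+M'+Z$. Suppose that not all $b_\be$ are zero, and choose $\be$ of the largest total degree with $b_\be\neq0$.

Substitute $a_i+t_i$ for $x_i$, where $a_i\in V$ and $t_i\in\FF$. The values of the elements of $\FF+M'+Z$ do not depend on the $t_i$. Therefore the value of $f$ is a polynomial in the $t_i$, and the coefficient of $t^\be$ in it is the value of $b_\be$ at $a_1,a_2,\ldots$. Thus $b_\be$ vanishes on $V$.

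Write $b_\be=\gamma+m+z$ with $\gamma\in\FF$, $m\in M'$ and $z\in Z$. Setting all variables equal to zero, we get $\gamma=0$. The values of $m$ lie in $V$ and those of $z$ lie in $\FF$, so both $m$ and $z$ vanish on $V$. Since $M$ is a quotient of $L$, Corollary~\ref{cor_nonlinear} gives $m=z=0$. This contradicts the choice of $\be$.
\end{proof}

Combining Theorem~\ref{theo_main} with the result of Hentzel and Peresi stated in Section~\ref{section_known}, we obtain the conjecture from~\cite{BMP}.

\begin{cor}\label{cor_basis}
Assume $p=0$. Then the alternative laws and the identities~\eqref{eq_HP1}, \eqref{eq_HP2}, \eqref{eq_HP3} form a basis for the identities of $\OO$. In particular, the bound six in Theorem~\ref{theo_main} is sharp.
\end{cor}

The $n$-th {\it codimension} $c_n$ of $\OO$ is the dimension of the space of multilinear polynomials in $n$ variables modulo the identities of $\OO$. The next formula has the same shape as Procesi's formula for $2\times2$ matrices~\cite{Procesi}.

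\begin{cor}\label{cor_codim}
Assume $p\neq2,3$ and let $o_n=\sum_k\binom{n}{k}r_k$ be the dimension of $(\OO^{\otimes n})^{\G}$. Then
$$c_n=o_{n+1}-\binom{n}{3}+1-2^n.$$
In particular, $c_1,\ldots,c_6$ are equal to $1,2,7,32,150,689$.
\end{cor}
\begin{proof}
The proof of Theorem~\ref{theo_main} shows that the elements $b_\be$ are uniquely determined by $f$. Hence $c_n=\sum_k\binom nk d_k$, where $d_k$ is the dimension of the multilinear part of $\FF+M'+Z$ in $k$ variables. By Proposition~\ref{prop_key} and Lemma~\ref{lemma_B} we have $d_k=r_k+r_{k+1}-1$, except that $d_0$ is larger by one and $d_3$ is smaller by one. It remains to note that $\sum_k\binom nk(r_k+r_{k+1})=o_{n+1}$.
\end{proof}

\begin{remark}\label{remark_fields}
Theorem~\ref{theo_main} and Corollaries~\ref{cor_basis} and~\ref{cor_codim} hold for every octonion algebra over an infinite field of the stated characteristic, for example for the real division algebra of octonions. Indeed, such an algebra becomes split over the algebraic closure, and over an infinite field both the identities of an algebra and the consequences of multilinear polynomials commute with extension of scalars. The same applies to Theorem~\ref{theo_Malcev}.
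\end{remark}

\begin{remark}
The basis from Corollary~\ref{cor_basis} is also a basis for all sufficiently large $p$. Indeed, its multilinear consequences of degree $\leq6$ span a space whose dimension is the same for $p=0$ and for almost all primes $p$, while $c_n$ does not depend on $p$. Our method does not cover the two smallest primes. For $p=3$ the definition of $\{x,y,a\}$ fails and $\widetilde H_1(\Delta_7)\neq0$, and for $p=2$ the decomposition $\OO=\FF\oplus V$ fails. We do not know whether the identities of $\OO$ have a finite basis in these two cases.
\end{remark}

\end{document}
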